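\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\CoS}{\mathit{CoS}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vecp}{{\mathbf p}}
\newcommand{\vecx}{{\mathbf x}}
\newcommand{\vecy}{{\mathbf y}}
\newcommand{\vecg}{{\mathbf g}}
\newcommand{\w}{{\mathbf w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{The Cost of Stability Without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{cost of stability} of a coalitional game is the least subsidy
that makes its core nonempty. Bachrach et al.\ (2009) proved that a
super-additive game $(I,v)$ with $n$ agents needs a subsidy of at most
$(\sqrt n-1)v(I)$, and that this is asymptotically optimal. Their proof
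uses linear programming duality and an uncrossing argument.

We prove the same bound in a few lines by writing down the payments.
Give every agent $v(I)/(2\sqrt n)$, pick one coalition with the largest
deficit, and give that deficit to each of its members. We also give a
short proof of the main algorithmic theorem of the same paper, an FPTAS
for weighted voting games, that uses neither the ellipsoid method nor
rounding of payoffs.
\end{abstract}

\section{Introduction}

Agents who profit from working together may still be unable to agree on
how to share the profit: under every division, some group could earn more
by leaving. An outside party can settle the dispute with a subsidy.
Bachrach, Elkind, Meir, Pasechnik, Zuckerman, Rothe and
Rosenschein~\cite{cos} called the smallest sufficient subsidy the
\emph{cost of stability}, and asked how large it can be and how to
compute it.

Their main structural result~\cite[Theorem~3.5]{cos} concerns
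super-additive games, where full cooperation is socially optimal. It says
that $\sqrt n$ times the value of the grand coalition is always enough to
satisfy every coalition at once. Their proof has three stages. It passes
to a dual linear program with one variable per coalition. It then shows,
by a lexicographic extremal choice and an exchange argument, that some
optimal dual solution is supported on pairwise intersecting coalitions.
Finally, it bounds the value of this solution in two cases, according to
whether the support contains a small coalition.

The purpose of this paper is to show that none of these stages is needed.
Once all agents have been paid equally, the deficits of the coalitions
still form a super-additive function. A coalition with the largest deficit
must therefore meet every coalition that is still dissatisfied, since
otherwise their union would have a larger deficit. So it suffices to top
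up the members of this one coalition, and completing a square shows that
the total is within the bound, with exactly the original constant.

The main algorithmic result of Bachrach et al.~\cite[Theorem~4.3]{cos} is
a fully polynomial-time approximation scheme (FPTAS) for weighted voting
games. It simulates the ellipsoid method on a sequence of feasibility
programs, with an inexact separation oracle that rounds the payoffs. We
replace this machinery with a perceptron iteration on small integers.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:super} proves
the bound for super-additive games, and Section~\ref{sec:wvg}, which is
independent of it, gives the FPTAS. Section~\ref{sec:related} identifies
the closest earlier work and the ideas we borrow, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We keep the notation of~\cite{cos}. In particular, $x(C)$ stands for
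$\sum_{i\in C}x_i$.

\begin{definition}
A \emph{coalitional game} $G=(I,v)$ consists of agents $I=\{1,\dots,n\}$
and a function $v:2^I\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$. The game,
or the function, is \emph{super-additive} if
$v(C)+v(C')\le v(C\cup C')$ whenever $C\cap C'=\emptyset$.
\end{definition}

In a super-additive game, $v(C)\le v(I)-v(I\setminus C)\le v(I)$ for
every $C$.

\begin{definition}
Let $w_1,\dots,w_n$ be nonnegative integers and let $q$ be an integer with
$0<q\le w(I)$. In the \emph{weighted voting game} (WVG) $[\w;q]$, a
coalition $C$ \emph{wins} if $w(C)\ge q$. Winning coalitions have value
$1$, and all others have value $0$. We write $w_{\max}=\max_i w_i$.
\end{definition}

The \emph{deficit} of a coalition $C$ under a payoff vector
$\vecp\in\mathbb R^n_{\ge0}$ is $v(C)-p(C)$. The vector is \emph{stable}
if no deficit is positive. The \emph{core} consists of the stable vectors
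with $p(I)=v(I)$. If the value of the grand coalition is raised by
$\Delta\ge0$, the core of the new game consists of the stable vectors of
$G$ with $p(I)=v(I)+\Delta$. Hence the least $\Delta$ that yields a
nonempty core can be expressed as follows.

\begin{definition}
The \emph{cost of stability} of $G=(I,v)$ is
\[
\CoS(G)=\min\{p(I)\mid \vecp\text{ is stable}\}-v(I).
\]
\end{definition}

The minimum exists because the stable vectors with
$p(I)\le n\max_C v(C)$ form a nonempty compact set.

\section{The Cost of Stability in Super-Additive Games}\label{sec:super}

We begin with the main theorem, Theorem~3.5 of~\cite{cos}.

\begin{theorem}\label{thm:main}
Every super-additive game $G=(I,v)$ with $n$ agents satisfies
$\CoS(G)\le(\sqrt n-1)v(I)$. The bound is asymptotically tight: for
infinitely many $n$, some such game has $v(I)=1$ and
$\CoS(G)>\sqrt n-\frac32$.
\end{theorem}

\begin{proof}
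If $v(I)=0$, the zero vector is stable. Otherwise, scale $v$ so that
$v(I)=1$. Put $a=1/(2\sqrt n)$ and $D(C)=v(C)-a|C|$, and note that $D$ is
super-additive. Let $S\subseteq I$ maximize $D$, so that
$D(S)\ge D(\emptyset)=0$, and pay
\[
p_i=\begin{cases}
a+D(S)&\text{if }i\in S,\\
a&\text{if }i\notin S.
\end{cases}
\]
If a coalition $C$ meets $S$, then
$p(C)\ge a|C|+D(S)\ge a|C|+D(C)=v(C)$. If $C$ is disjoint from $S$, then
$v(C)-p(C)=D(C)\le D(C\cup S)-D(S)\le0$. So $\vecp$ is stable. With
$s=|S|$, we have $D(S)\le1-as$, and therefore
\[
p(I)\;\le\;an+s(1-as)\;=\;\sqrt n-\frac{(s-\sqrt n)^2}{2\sqrt n}
\;\le\;\sqrt n .
\]
This proves the upper bound.

For tightness, we use the affine version of the projective plane example
in~\cite{cos}. Let $r$ be a prime, and take as agents the $n=r^2+r$ lines
of the plane $\mathbb F_r^2$. A coalition has value $1$ if it contains all
lines through some point, and value $0$ otherwise. This function is
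increasing. Any two points lie on a common line, so no two coalitions of
value $1$ are disjoint. Hence the game is super-additive. A stable vector
$\vecp$ pays a total of at least $1$ to the lines through each of the
$r^2$ points. Each line has $r$ points, so summing over the points gives
$r\,p(I)\ge r^2$. Since $(r+\frac12)^2>n$, we obtain
$\CoS(G)\ge r-1>\sqrt n-\frac32$.
\end{proof}

The construction is especially concrete when all values are $0$ or $1$.
If every coalition of value $1$ has at least $2\sqrt n$ members, the equal
payment is already stable. Otherwise, $S$ is a smallest coalition of
value $1$.

The same argument recovers the comparison with the least core due to Meir,
Rosenschein and Malizia~\cite{mrm}. An \emph{imputation} is a vector
$\vecx$ with $x(I)=v(I)$ and $x_i\ge v(\{i\})$ for all $i$. In a
super-additive game the imputations form a nonempty compact set. The
\emph{value of the least core}, $\eps(G)$, is the minimum over this set of
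the largest deficit.

\begin{proposition}
Every super-additive game $G$ with $n$ agents satisfies
$\CoS(G)\le\sqrt n\,\eps(G)$.
\end{proposition}

\begin{proof}
Let $\vecx$ attain $\eps(G)$. If $\eps(G)=0$, then $\vecx$ is in the core.
Otherwise, $u(C)=(v(C)-x(C))/\eps(G)$ is super-additive, vanishes at
$\emptyset$, and is at most $1$. After scaling, these were the only
properties of $v$ used in the upper bound above. So there is a nonnegative
vector $\vecp$ with $p(I)\le\sqrt n$ and $p(C)\ge u(C)$ for all $C$. Then
$\vecx+\eps(G)\vecp$ is stable, with total at most
$v(I)+\sqrt n\,\eps(G)$.
\end{proof}

\section{The Cost of Stability in Weighted Voting Games}\label{sec:wvg}

We turn to computation and reprove Theorem~4.3 of~\cite{cos}. The games in
this section need not be super-additive. The stability of a payoff vector
is easy to test when it is proportional to a vector of small integers, so
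we search among such vectors only.

\begin{theorem}\label{thm:fptas}
Given a WVG $G=[\w;q]$ with binary weights and $\eps>0$, one can compute
in time $\poly(n,\log w_{\max},1/\eps)$ a number $\Delta$ with
$\CoS(G)\le\Delta\le(1+\eps)\CoS(G)$, together with a stable vector of
total $1+\Delta$.
\end{theorem}

\begin{proof}
For the analysis, fix a stable vector $\vecp$ of least total
$\tau=1+\CoS(G)$. The all-ones vector is stable, so $1\le\tau\le n$.

Given $\vecx\in\mathbb Z^n_{\ge0}$, the standard knapsack recursion finds
a winning coalition $C$ minimizing $x(C)$ in time
$\poly(n,\log w_{\max},x(I))$. Indeed, for $b\le x(I)$, let $W(i,b)$ be
the largest weight of a set $C\subseteq\{1,\dots,i\}$ with $x(C)\le b$.
Then $W(i,b)=-\infty$ for $b<0$, $W(0,b)=0$ for $b\ge0$, and
\[
W(i,b)=\max\{W(i-1,b),\;w_i+W(i-1,b-x_i)\}.
\]
Take the least $b$ with $W(n,b)\ge q$ and trace back.

Let $N=\lceil 2n/\eps\rceil$. For an integer $t\ge N$, the procedure
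$\textsc{Try}(t)$ starts from $\vecx=\mathbf 0$ and performs the following
round at most $R=n^3t^2+1$ times.
\begin{enumerate}
\item Find a winning coalition $C$ minimizing $x(C)$.
\item If $t\,x(C)>N\,x(I)$, stop and return $\vecx/x(C)$.
\item Otherwise, add $t$ to $x_i$ for each $i\in C$, subtract $N$ from
every entry of $\vecx$, and replace the negative entries by $0$.
\end{enumerate}

\begin{lemma}\label{lem:try}
Any vector returned by $\textsc{Try}(t)$ is stable and has total less than
$t/N$. If $t\ge N\tau+1$, then a vector is returned.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:try}]
The test in step~2 implies $x(C)>0$ and $x(I)/x(C)<t/N$. By the choice of
$C$, the vector $\vecx/x(C)$ pays every winning coalition at least $1$.

Now let $t\ge N\tau+1$, and suppose that all $R$ rounds reach step~3. Each
round first adds to $\vecx$ the vector
$\vecg=t\mathbf 1_C-N\mathbf 1_I$, where $\mathbf 1_C$ is the indicator
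vector of $C$. In the Euclidean norm,
\[
\vecp\cdot\vecg\ge t-N\tau\ge1,\qquad
\vecx\cdot\vecg=t\,x(C)-N\,x(I)\le0,\qquad
\|\vecg\|^2\le nt^2.
\]
Replacing negative entries by $0$ neither decreases $\vecp\cdot\vecx$ nor
increases $\|\vecx\|$. Thus each round raises $\vecp\cdot\vecx$ by at
least $1$ and $\|\vecx\|^2$ by at most $nt^2$. Since
$\|\vecp\|\le\tau\le n$, the final vector satisfies
\[
R\le\vecp\cdot\vecx\le\|\vecp\|\,\|\vecx\|\le n\sqrt{Rnt^2}.
\]
This gives $R\le n^3t^2$, a contradiction.
\end{proof}

The algorithm first checks whether $w(I\setminus\{i\})<q$ for some $i$. If
so, paying $1$ to agent $i$ alone is stable, and it outputs $\Delta=0$. If
not, summing the $n$ inequalities $p(I\setminus\{i\})\ge1$ gives
$(n-1)\tau\ge n$, so $\CoS(G)=\tau-1\ge\tau/n\ge1/n$. In this case the
algorithm runs $\textsc{Try}(t)$ for $t=N,N+1,\dots$ until some vector
$\vecy$ is returned, and outputs $\vecy$ and $\Delta=y(I)-1$. By
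Lemma~\ref{lem:try}, $\vecy$ is stable and is found at some
$t\le\lceil N\tau\rceil+1<N\tau+2$. Hence
\[
\CoS(G)\le\Delta<\CoS(G)+\frac2N\le\CoS(G)+\frac{\eps}{n}
\le(1+\eps)\CoS(G).
\]
Throughout, $t\le nN+1$, and the entries of $\vecx$ are integers between
$0$ and $Rt$. So the total number of rounds and all values of $x(I)$ are
polynomial in $n$ and $1/\eps$, which gives the stated running time.
\end{proof}

\section{Related Work}\label{sec:related}

Theorems~\ref{thm:main} and~\ref{thm:fptas} are due to Bachrach et
al.~\cite{cos}, as is the use of finite planes for tightness. Our
contribution lies in the proofs of the upper bound and of the FPTAS.
Bounds on the cost of stability were developed further in~\cite{mrm} and
in the journal article~\cite{jair}. To our knowledge, their $\sqrt n$
bounds also rest on duality, in the form of balanced collections, although
our step-by-step comparison is with the text of~\cite{cos} only.

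Paying out a largest deficit is a familiar device. Proposition~3.7
of~\cite{cos} pays it to all $n$ agents. Meir, Zick, Elkind and
Rosenschein~\cite{mzer} pay deficits bag by bag along a tree
decomposition. Another close relative is the greedy
$\sqrt n$-approximation for weighted set packing of Lehmann, O'Callaghan
and Shoham~\cite{los}. Analyses of greedy packing by dual
fitting~\cite{krysta,fkv} offer a different route to bounds like that of
Theorem~\ref{thm:main}: one builds a whole packing and then fits prices to
it. Uniform prices are also standard in combinatorial auctions~\cite{dns}.
In that language, our coalition $S$ is the answer to a single demand
query. We have not seen it observed that one such query, followed by one
top-up, gives the exact bound of~\cite{cos}.

The FPTAS of~\cite{cos} builds on the one for the least core
in~\cite{eggw}. From~\cite{cos} we retain the scan over budgets, dynamic
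programming over payoffs, and the gap between $0$ and $1/n$, all of which
are proved above. The counting argument in Lemma~\ref{lem:try} is
Novikoff's proof of perceptron convergence~\cite{novikoff}. Replacing the
ellipsoid method with an iterative one is a well-known approach to packing
and covering programs~\cite{pst}, and Gemp et al.~\cite{gemp} use
projection and subgradient methods for the least core. The perceptron is
convenient here because its iterates are small integers, so the knapsack
step is exact and there is no oracle error to track.

\section{Conclusion}\label{sec:concl}

The $\sqrt n$ bound for super-additive games follows from an equal payment
and a single correction. The proof also shows that a vector with at most
two distinct entries always meets the bound. For weighted voting games,
the knapsack recursion and the Cauchy--Schwarz inequality suffice for an
FPTAS.

We chose the parameters of the FPTAS for ease of proof, and its running
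time is a polynomial of high degree. It would be useful to find a faster
scheme with an equally short analysis.

\end{document}
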